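\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\def\Id{\text{\rm Id}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\begin{document}

\title[A sharp threshold for shadowing and hyperbolicity]{A sharp threshold for the equivalence of shadowing and hyperbolicity in linear delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shadowing and hyperbolicity are known to be equivalent for the linear equation $x'(t)=L(t)x_t$ with finite delay and uniformly bounded coefficients. We show that it is enough to assume $\sup_{t\ge0}\int_t^{t+h}\|L(s)\|\,ds<2$ for some $h>0$. Our theorem also covers infinite delays, neutral equations and unbounded damping, and it requires only shadowing on finite intervals, with an error that is sublinear in the length of the interval. A scalar example shows that the constant~$2$ is best possible. Thus, in contrast with ordinary differential equations, integral boundedness of the coefficients does not suffice.
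\end{abstract}

\maketitle

\section{Introduction}

A differential equation is shadowable if every function which satisfies it up to a small defect stays close to an exact solution. It is Hyers--Ulam stable if the distance is at most proportional to the size of the defect. A nonautonomous linear equation is hyperbolic if it has an exponential dichotomy, that is, an invariant splitting of the phase space into a uniformly contracted and a uniformly expanded part. Our subject is the question of when shadowing forces a linear delay equation in~$\R^d$ to be hyperbolic. For general linear systems in infinite dimensions it does not~\cite{Pujals}; see~\cite{DP} for recent work on shadowing without hyperbolicity.

For $x'(t)=L(t)x_t$ with finite delay, hyperbolicity implies Hyers--Ulam stability~\cite{BDPS}. The converse was obtained for certain autonomous and periodic equations in~\cite{BV}, and for all autonomous ones in~\cite{PS}. Backes, Dragi\v cevi\'c and Pituk~\cite{BDP} proved it whenever $L$ is continuous and $\sup_t\|L(t)\|<\infty$, and they showed that this bound cannot simply be dropped. To our knowledge, theirs is the most general result of this kind. Its proof uses the eventual compactness of the solution operator through a lemma of Sch\"affer~\cite{Schaffer}. This compactness is lost for neutral equations and for infinite delays. The discrete counterpart~\cite{BDP2} does allow infinite delay, but only for autonomous equations of convolution type.

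There are two reasons to expect that the right hypothesis should be integral boundedness, $\sup_t\int_t^{t+1}\|L(s)\|\,ds<\infty$. First, it suffices for ordinary differential equations, where even bounded growth is enough~\cite[Lecture~3]{Coppel}. Second, under this hypothesis the dichotomies of delay equations can be characterized by admissibility, provided that the inputs are measured in integral norms. For this we refer to Chen and Zhang~\cite{CZ} and to the earlier theorem of Barreira and Valls described there; the admissibility theory of delay equations goes back to~\cite{CS} and~\cite{Pecelli}.

This expectation turns out to be false. What matters is how much of the integral of $\|L\|$ can be concentrated on arbitrarily short intervals. We prove that shadowing implies hyperbolicity if this amount is less than~$2$, and that it need not do so if the amount equals~$2$. If an arbitrary dissipative term without delay is added, then the critical value is~$1$. We extend the theorem of~\cite{BDP} in two further directions, both of interest already for bounded coefficients. The equation may be neutral and may have infinite delay. Moreover, shadowing is needed only on intervals of finite length~$\ell$, with a constant which may grow like~$o(\ell)$.

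Sec.~\ref{sec: main} contains the definitions, the main theorem, a comparison with earlier results and the examples which establish sharpness. Sec.~\ref{sec: pr} is devoted to the proof of the main theorem.

\section{Main result}\label{sec: main}

Fix a norm $|\cdot|$ on $\R^d$, use the same symbol for the induced matrix norm, and let $0\le r\le\infty$. If $r<\infty$, the phase space is $C=C([-r,0],\R^d)$ with the maximum norm. If $r=\infty$, we fix $\gamma>0$ and let $C$ consist of the continuous $\phi\colon(-\infty,0]\to\R^d$ for which $e^{\gamma\theta}\phi(\theta)$ has a finite limit as $\theta\to-\infty$, with $\|\phi\|=\sup_{\theta\le0}e^{\gamma\theta}|\phi(\theta)|$. In both cases $C$ is a separable Banach space. We write $x_t(\theta)=x(t+\theta)$. Let $J\subset[0,\infty)$ be a closed interval with left endpoint~$s$. A function $x$ is \emph{admissible on~$J$} if $x_s\in C$ and $x$ is continuous on~$J$. In this case $t\mapsto x_t$ is a continuous map from $J$ into~$C$ (see~\cite[Chap.~1]{HMN} for $r=\infty$).

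We study the equation
\begin{equation}\label{LDE}
\frac{d}{dt}\,[D(t)x_t]=L(t)x_t
\end{equation}
together with its forced version
\begin{equation}\label{NH}
\frac{d}{dt}\,[D(t)x_t]=L(t)x_t+z(t).
\end{equation}
Here $D(t),L(t)\colon C\to\R^d$, $t\ge0$, are bounded linear operators. Throughout, $t\mapsto D(t)\phi$ is continuous and $t\mapsto L(t)\phi$ is measurable for each $\phi\in C$, and $\|L(\cdot)\|$ and $z$ are locally integrable. We also assume that $D$ is uniformly stable, a notion due to Cruz and Hale~\cite{CH}, in the following form.

\begin{itemize}
\item[(D)] For all $s\ge0$, $\phi\in C$ and continuous $g\colon[s,\infty)\to\R^d$ with $g(s)=D(s)\phi$, there is an admissible $x$ with $x_s=\phi$ and $D(t)x_t=g(t)$ for $t\ge s$. Moreover, there are $K,\beta,\nu>0$ such that $\sup_t\|D(t)\|\le K$ and every $x$ admissible on $[s,t]$ satisfies
\begin{equation}\label{Dest}
\|x_t\|\le Ke^{-\beta(t-s)}\|x_s\|+\nu\max_{s\le\tau\le t}|D(\tau)x_\tau|.
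\end{equation}
\end{itemize}

The retarded equation
\begin{equation}\label{RDE}
x'(t)=L(t)x_t
\end{equation}
corresponds to $D(t)\phi=\phi(0)$. \emph{For this equation, {\rm (D)} always holds with $\nu=1$.} One can take $K=e^r$, $\beta=1$ if $r<\infty$, and $K=1$, $\beta=\gamma$ if $r=\infty$. For a neutral example, let $D(t)\phi=\phi(0)-\sum_{i=1}^kG_i(t)\phi(-r_i)$, with finite $r_i\in(0,r]$ and continuous matrices satisfying $\sum_i|G_i(t)|\le c<1$. The method of steps then gives~(D) with $\nu=1/(1-c)$.

A \emph{solution} of~\eqref{NH} on~$J$ is an admissible $x$ such that $t\mapsto D(t)x_t$ is locally absolutely continuous and~\eqref{NH} holds almost everywhere on~$J$. Each initial condition $x_s=\phi$ determines exactly one solution on $[s,\infty)$. Indeed, start from any admissible $x^0$ with $x^0_s=\phi$, and use~(D) to define $x^{i+1}$ by
\[
x^{i+1}_s=\phi,\qquad D(t)x^{i+1}_t=D(s)\phi+\int_s^t\bigl(L(\tau)x^i_\tau+z(\tau)\bigr)\,d\tau .
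\]
By~\eqref{Dest}, $\|x^{i+1}_t-x^i_t\|\le\nu\int_s^t\|L(\tau)\|\,\|x^i_\tau-x^{i-1}_\tau\|\,d\tau$, so the iterates converge locally uniformly to a solution. The same estimate and Gronwall's inequality give uniqueness. The \emph{solution operator} is given by $T(t,s)\phi=x_t$, $t\ge s\ge0$, where $x$ solves~\eqref{LDE} and $x_s=\phi$.

A \emph{$\delta$-pseudosolution on~$J$} is a solution $y$ of~\eqref{NH} on~$J$ for some continuous~$z$ with $|z|\le\delta$. We call $z$ its \emph{defect}. We say that $y$ is \emph{$\epsilon$-shadowed} if $\sup_{t\in J}\|x_t-y_t\|\le\epsilon$ for some solution $x$ of~\eqref{LDE} on~$J$.

\begin{definition}\label{shadow}
Eq.~\eqref{LDE} is \emph{shadowable} if, given $\epsilon>0$, one can find $\delta>0$ such that all $\delta$-pseudosolutions on $[0,\infty)$ are $\epsilon$-shadowed. It is \emph{Hyers--Ulam stable} if, for some $\kappa>0$ and every $\delta>0$, all $\delta$-pseudosolutions on $[0,\infty)$ are $\kappa\delta$-shadowed.
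\end{definition}

\begin{definition}\label{fin}
For $\ell>0$, the \emph{finite-time shadowing constant} $\kappa(\ell)$ is the infimum of those $\kappa>0$ for which every $1$-pseudosolution on every interval $[s,s+\ell]$, $s\ge0$, is $\kappa$-shadowed.
\end{definition}

\begin{definition}\label{ed}
Eq.~\eqref{LDE} has an \emph{exponential dichotomy} if there are projections $P(t)$ and $Q(t)=\Id-P(t)$ on~$C$ and constants $H,\lambda>0$ such that, whenever $t\ge s\ge0$,
\begin{itemize}
\item $P(t)T(t,s)=T(t,s)P(s)$;
\item $T(t,s)$ maps $\Ker P(s)$ bijectively onto $\Ker P(t)$, with inverse denoted by $T(s,t)$;
\item $\|T(t,s)P(s)\|\le He^{-\lambda(t-s)}$ and $\|T(s,t)Q(t)\|\le He^{-\lambda(t-s)}$.
\end{itemize}
\end{definition}

For Eq.~\eqref{RDE} with $r<\infty$ and continuous~$L$, Definitions~\ref{shadow} and~\ref{ed} agree with those of~\cite{BDP}, where the following was proved.

\begin{theorem}[{\cite[Theorems~2 and~3]{BDP}}]\label{T1}
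Let $r<\infty$, and let $L$ be continuous in the operator norm with $\sup_{t\ge0}\|L(t)\|<\infty$. Then shadowing, Hyers--Ulam stability and the existence of an exponential dichotomy are equivalent for Eq.~\eqref{RDE}.
\end{theorem}

We replace the supremum of $\|L(t)\|$ with the \emph{concentration}
\[
\mu(L):=\inf_{h>0}\ \sup_{t\ge0}\int_t^{t+h}\|L(\tau)\|\,d\tau .
\]
It is finite exactly when $L$ is integrally bounded. It vanishes if $L$ is bounded, and more generally if $\sup_t\int_t^{t+1}\|L(\tau)\|^p\,d\tau<\infty$ for some $p>1$. We can now state our main theorem.

\begin{theorem}\label{T2}
Let $0\le r\le\infty$. Assume {\rm (D)} and one of the following two conditions:
\begin{itemize}
\item[(L1)] $\nu\mu(L)<2$;
\item[(L2)] $L(t)=B(t)D(t)+L_0(t)$, where $B$ is a locally integrable matrix function, the transition matrix $W$ of $v'=B(t)v$ satisfies
\[
|W(t,s)|\le Me^{\omega(t-s)},\qquad t\ge s\ge0,
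\]
for some $M\ge1$ and $\omega\ge0$, and $M\nu\mu(L_0)<1$.
\end{itemize}
Then these four properties of Eq.~\eqref{LDE} are equivalent:
\begin{enumerate}
\item[(i)] it is Hyers--Ulam stable;
\item[(ii)] it is shadowable;
\item[(iii)] $\liminf_{\ell\to\infty}\kappa(\ell)/\ell=0$;
\item[(iv)] it has an exponential dichotomy.
\end{enumerate}
If they hold, then $\Ker P(t)$ has finite dimension.
\end{theorem}

In particular, the four properties are equivalent for Eq.~\eqref{RDE}, with finite or infinite delay, as soon as $\mu(L)<2$. Neither of the strict inequalities in (L1) and~(L2) can be relaxed, even for the scalar equation
\begin{equation}\label{scalar}
x'(t)=a(t)x(t-1)-b(t)x(t),
\end{equation}
for which $r=\nu=1$.

\begin{theorem}\label{T3}
There are continuous functions $a$ and $b\ge0$ for which Eq.~\eqref{scalar} is Hyers--Ulam stable but has no exponential dichotomy. They can be chosen to satisfy either one of the following conditions:
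\begin{enumerate}
\item[(a)] $\mu(L)=2$;
\item[(b)] $\mu(L_0)=1$, where $L_0(t)\phi=a(t)\phi(-1)$, $B=-b$ and $M=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{T1} is contained in the case $\mu(L)=0$ of Theorem~\ref{T2}. The case $r=0$, $L_0=0$ of~(L2) contains the classical theorem for ordinary differential equations of bounded growth~\cite[Lecture~3]{Coppel}. Condition~(L2) does not require $L$ to be integrally bounded: for Eq.~\eqref{scalar} with bounded~$a$, it allows every locally integrable $b\ge0$. The implication (iv)$\Rightarrow$(i) is of a known type (cf.~\cite{BDPS}), and the substance of Theorem~\ref{T2} is (iii)$\Rightarrow$(iv).
\end{remark}

\begin{remark}
The idea that a sublinear bound on finite intervals can yield a dichotomy appears in the work of Tikhomirov~\cite{Tikh}, for invertible difference equations in finite dimensions and bounds of order $\ell^{\alpha}$, $\alpha<1$. The rate in~(iii) is optimal, since $x'=0$ satisfies $\kappa(\ell)\le\ell$ and is not hyperbolic.
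\end{remark}

In the examples below, narrow peaks of $a$ pass a signal from one unit interval to the next without loss. They act during such short times that a bounded defect has almost no influence on the signal.

\begin{proof}[Proof of Theorem~\ref{T3}]
Split the positive integers into consecutive blocks $\{n_k+j:0\le j\le k\}$, $k\ge1$, where $n_1=1$. Put $\epsilon_k=1/(4k^4)$, and $\rho_n=j\epsilon_k$ for $n=n_k+j$. Then $\rho_n\le1/4$ and $\sum_n\rho_n\le\sum_kk^2\epsilon_k<1/2$. Call $n=n_k+j$ \emph{active} if $j\ge1$. For such~$n$, define the intervals
\[
I_n^+=[n+\rho_{n-1},n+\rho_n],\qquad I_n^-=[n-\rho_n,n-\rho_{n-1}],
\]
whose length is $\epsilon_k\le\rho_n$. Let $a^\pm\ge0$ be continuous functions which have integral~$1$ over each $I_n^\pm$ and vanish elsewhere.

In both cases we verify two facts.
\begin{itemize}
\item[(E1)] Every $1$-pseudosolution $x$ on $[0,\infty)$ is bounded by a constant depending only on $\|x_0\|$.
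\item[(E2)] $\|T(t,s)\|\ge1/2$ for some pairs $(t,s)$ with $t-s$ arbitrarily large.
\end{itemize}
These suffice. Subtracting from a pseudosolution the one with the same defect and zero initial value, we see from~(E1) that the equation is Hyers--Ulam stable. Also by~(E1), all solutions on $[0,\infty)$ are bounded. An exponential dichotomy would therefore have $Q(0)=0$, and hence $P(t)=\Id$ for all~$t$, contrary to~(E2).

(a) Let $a=a^+-a^-$. Let $b\ge0$ be continuous and $1$-periodic, zero outside $[1/3,2/3]+\mathbb Z$, with $\int_0^1b=\ln2$. Since $\|L(t)\|=|a(t)|+b(t)$ and $\rho_n\to0$, we have $\sup_t\int_t^{t+h}\|L(\tau)\|\,d\tau=2$ for $0<h\le1/12$.

Let $x$ be a $1$-pseudosolution and put $\Delta_n=x(n+\rho_n)-x(n-\rho_n)$. If $n$ is active, then $a=b=0$ on the shifted intervals $I_n^\pm-1$, so $|x'|\le1$ there. Hence
\begin{equation}\label{read}
\biggl|\int_{I_n^\pm}a^\pm(t)x(t-1)\,dt-x(n-1\pm\rho_{n-1})\biggr|\le\rho_n .
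\end{equation}
Integration over $[n-\rho_n,n+\rho_n]$ now gives $|\Delta_n-\Delta_{n-1}|\le4\rho_n$. As $\Delta_n=0$ for inactive~$n$, we get $|\Delta_n|\le2$ for all~$n$. Thus $|x(n+\frac14)|\le|x(n-\frac14)|+\frac52$. On $[n+\frac14,n+\frac34]$ we have $a=0$, whence $|x(n+\frac34)|\le\frac12|x(n+\frac14)|+\frac12$. These inequalities bound the values $x(n\pm\frac14)$, and hence they bound $x$ outside the intervals $(n-\rho_n,n+\rho_n)$. Over each of these intervals $|a|$ has integral at most~$2$, and $a(t)\ne0$ only when $t-1$ lies outside all of them. This proves~(E1).

For $k\ge2$, let $s=n_k+\frac32$. Consider a solution whose initial values on $[s-1,s]$ lie in $[0,1]$, equal~$0$ to the left of $n_k+1-\epsilon_k$, and equal~$1$ to the right of $n_k+1+\epsilon_k$. For $n_k+2\le n\le n_k+k$ it is constant on each of the intervals $I_n^\pm-1$, so $\Delta_n=\Delta_{n-1}=1$. Therefore $\|T(s+k-1,s)\|\ge1/2$, which is~(E2).

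(b) Let $a=a^+$, so that $\mu(L_0)=1$. Choose a continuous $b\ge0$ which vanishes on $[0,1/4]+\mathbb Z$ and is so large elsewhere that
\[
\int_{n-1}^n\exp\Bigl(-\int_s^nb(\tau)\,d\tau\Bigr)ds\le2^{-n},\qquad n\ge1.
\]
Then also $\exp(-\int_{n-1}^nb)\le2^{-n}$. For a $1$-pseudosolution $x$, put $y_n=1+|x(n+\rho_n)|$, and let $n\ge2$. Since $a=0$ on $[n-1+\rho_{n-1},n]$, we have $|x(n)|\le2^{-n}y_{n-1}$. The estimate~\eqref{read} with the plus sign still holds for active~$n$. Consequently, whether or not $n$ is active,
\[
y_n\le(1+2^{-n})y_{n-1}+2\rho_n .
\]
Hence $(y_n)$ is bounded. Outside the intervals $I_n^+$, the function $|x|$ grows at rate at most~$1$, and (E1) follows as before. Finally, the solution with $x_s\equiv1$ at $s=n_k+\frac12$ is nonnegative and satisfies $x(n+\rho_n)\ge x(n-1+\rho_{n-1})\ge1$ for $n_k<n\le n_k+k$. Thus $\|T(s+k,s)\|\ge1$.
\end{proof}

\section{Proof of the main theorem}\label{sec: pr}

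The implication (iii)$\Rightarrow$(iv) rests on four steps.
\begin{itemize}
\item A forcing term as large as the coefficients can be exchanged for a bounded continuous one, at the cost of a bounded change in the solution. The constants $2$ and $1$ enter only here.
\item Jumps in the phase space at integer times can then be exchanged for a bounded continuous defect as well. By patching together solutions on finite intervals, we deduce from~(iii) the Perron property of the time-one maps.
\item The operators $T(n,0)$ are compact up to an exponentially small error. This is enough to give the stable subspace finite codimension.
\item Conjugation by exponential weights yields the dichotomy estimates.
\end{itemize}
The route from the Perron property through finite codimension to a dichotomy is that of~\cite{BDP}, with Claim~\ref{codim} below in the role of Sch\"affer's lemma. Discretization~\cite[Sec.~7.6]{Henry}, asymptotic compactness~\cite{SS} and exponential weights~\cite{Kurbatov} are familiar tools in dichotomy theory. We prove everything that we need about them.

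\begin{proof}[Proof of Theorem~\ref{T2}]
Under~(L1), set $B=0$, $L_0=L$, $W=\Id$, $M=1$ and $\omega=0$, so that the notation of~(L2) applies in both cases. Put
\[
m(t)=1+\|L_0(t)\|,\qquad \mu_h=\sup_{t\ge0}\int_t^{t+h}m(\tau)\,d\tau .
\]
Then $0<\mu_h<\infty$ for all $h>0$, and $\mu_h\to\mu(L_0)$ as $h\to0$. The first four claims use none of the properties (i)--(iv).

\begin{Claim}\label{local}
There is $c_0\ge1$ such that every solution of~\eqref{NH} on an interval $[s,t]$ with $t-s\le1$ satisfies
\[
\|x_t\|\le c_0\Bigl(\|x_s\|+\int_s^t|z(\tau)|\,d\tau\Bigr).
\]
\end{Claim}

\begin{proof}[Proof of Claim~\ref{local}]
Variation of constants gives
\[
D(t)x_t=W(t,s)D(s)x_s+\int_s^tW(t,\tau)\bigl(L_0(\tau)x_\tau+z(\tau)\bigr)\,d\tau .
\]
Hence, by~\eqref{Dest},
\[
\|x_t\|\le K\|x_s\|+\nu Me^\omega\Bigl(K\|x_s\|+\int_s^t\bigl(m(\tau)\|x_\tau\|+|z(\tau)|\bigr)\,d\tau\Bigr).
\]
Since $\mu_1<\infty$, Gronwall's inequality proves the claim.
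\end{proof}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For $n\in\N_0$, put $A(n)=T(n+1,n)$, so that $\|A(n)\|\le c_0$. Denote by $R_nz$ the segment at time $n+1$ of the solution of~\eqref{NH} whose segment at time~$n$ is zero. Then $R_n$ is linear, and every solution of~\eqref{NH} on $[n,n+1]$ satisfies
\begin{equation}\label{step}
x_{n+1}=A(n)x_n+R_nz .
\end{equation}

\begin{Claim}\label{approx}
There are $q\in(0,1/\nu)$ and $\alpha>0$ with the following property. For every measurable $\zeta\colon[0,\infty)\to\R^d$ with $|\zeta|\le m$, there is a continuous $z$ with $|z|\le\alpha$ such that the solution of
\begin{equation}\label{ode}
v'=B(t)v+\zeta(t)-z(t),\qquad v(0)=0,
\end{equation}
satisfies $|v(t)|\le q$ for all $t\ge0$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{approx}]
Assume~(L1). The reason for the constant~$2$ is that a curve stays within half of its length from its midpoint. Choose $h$ with $q_0:=\mu_h/2<1/\nu$, and fix $q\in(q_0,1/\nu)$. The function $\sigma(t)=\int_0^tm(\tau)\,d\tau$ is an increasing homeomorphism of $[0,\infty)$, and $\sigma(t)-\sigma(s)\le\mu_h(1+(t-s)/h)$ for $t\ge s$. Since also $\sigma(t)\to0$ as $t\to0$, we can take $\alpha$ so large that
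\begin{equation}\label{sigma}
\sigma(t)-\sigma(s)\le2q_0+\alpha|t-s|\quad\text{and}\quad\sigma(t)\le q_0+\alpha t\qquad\text{for }s,t\ge0 .
\end{equation}
Define
\[
g(t)=\min\Bigl\{\alpha t,\ q_0+\inf_{s\ge0}\bigl(\sigma(s)+\alpha|t-s|\bigr)\Bigr\},\qquad t\ge0.
\]
This function is nonnegative and $\alpha$-Lipschitz, and $g(0)=0$. The choice $s=t$ gives $g\le\sigma+q_0$, while~\eqref{sigma} gives $g\ge\sigma-q_0$.

Let $Z(t)=\int_0^t\zeta(\tau)\,d\tau$. Because $|\zeta|\le m$, the curve $Z\circ\sigma^{-1}$ is $1$-Lipschitz. Therefore $Y=Z\circ\sigma^{-1}\circ g$ is $\alpha$-Lipschitz, $Y(0)=0$, and $|Y-Z|\le|g-\sigma|\le q_0$. Extend $Y$ by zero to $t<0$, and set
\[
z(t)=\frac{Y(t)-Y(t-\epsilon)}{\epsilon},\qquad\text{where }\epsilon=\frac{q-q_0}{\alpha}.
\]
Then $z$ is continuous and $|z|\le\alpha$. Moreover, $\int_0^tz(\tau)\,d\tau=\epsilon^{-1}\int_{t-\epsilon}^tY(\tau)\,d\tau$ differs from $Y(t)$ by at most $\alpha\epsilon$. As $B=0$, we obtain
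\[
|v(t)|=\Bigl|Z(t)-\int_0^tz(\tau)\,d\tau\Bigr|\le q_0+\alpha\epsilon=q .
\]

Now assume~(L2). Choose $h$ with $M\mu_h<1/\nu$, and then $k>\omega$ so large that $q:=M\mu_h/(1-e^{-(k-\omega)h})<1/\nu$. The functions
\[
v(t)=\int_0^te^{-k(t-\tau)}W(t,\tau)\zeta(\tau)\,d\tau,\qquad z=kv,
\]
are continuous and satisfy~\eqref{ode}. Splitting the integral into pieces of length~$h$, we find that $|v(t)|\le M\mu_h\sum_{i\ge0}e^{-(k-\omega)ih}=q$. Thus we may take $\alpha=kq$.
\end{proof}

\begin{Claim}\label{exchange}
There is $c_1>0$ with the following property. For every measurable $\zeta$ with $|\zeta|\le m$, there are a continuous $z$ with $|z|\le c_1$ and a solution $w$ of~\eqref{NH} on $[0,\infty)$ with forcing term $\zeta-z$ such that $\sup_{t\ge0}\|w_t\|\le c_1$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{exchange}]
Let $\zeta^0=\zeta$, and suppose that $\zeta^i$ has been defined with $|\zeta^i|\le(\nu q)^im$. After scaling, Claim~\ref{approx} provides a continuous $z^i$ with $|z^i|\le\alpha(\nu q)^i$ such that the corresponding solution $v^i$ of~\eqref{ode} satisfies $|v^i|\le q(\nu q)^i$. By~(D), there is an admissible $w^i$ with
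\[
w^i_0=0,\qquad D(t)w^i_t=v^i(t),\qquad\|w^i_t\|\le(\nu q)^{i+1}.
\]
Set $\zeta^{i+1}(t)=L_0(t)w^i_t$. Then $|\zeta^{i+1}|\le(\nu q)^{i+1}m$, so the construction continues. By~\eqref{ode},
\[
D(t)w^i_t=\int_0^t\bigl(L(\tau)w^i_\tau+\zeta^i(\tau)-\zeta^{i+1}(\tau)-z^i(\tau)\bigr)\,d\tau .
\]
Since $\nu q<1$, the series $w=\sum_iw^i$ and $z=\sum_iz^i$ converge uniformly. Summing the last identity over~$i$ and using dominated convergence, we obtain the claim with $c_1=(1+\alpha)/(1-\nu q)$.
\end{proof}

Let $\ell^\infty(\N_0)$ and $\ell^\infty(\N)$ be the Banach spaces of bounded $C$-valued sequences with the supremum norm. Define the bounded linear operator $\Lambda\colon\ell^\infty(\N_0)\to\ell^\infty(\N)$ by
\[
(\Lambda p)(n+1)=p(n+1)-A(n)p(n),\qquad n\in\N_0 .
\]

\begin{Claim}\label{jumps}
There is $c_2>0$ such that, for every $f\in\ell^\infty(\N)$ with $\|f\|\le1$, one can find $p\in\ell^\infty(\N_0)$ and a continuous $z\colon[0,\infty)\to\R^d$ with $\|p\|\le c_2$, $|z|\le c_2$ and
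\[
(\Lambda p)(n+1)=f(n+1)+R_nz,\qquad n\in\N_0 .
\]
\end{Claim}

\begin{proof}[Proof of Claim~\ref{jumps}]
Let $\chi(\tau)=\max\{0,1-\tau\}$. For $j\in\N$, use~(D) to find $u^j$, admissible on $[j,\infty)$, with
\[
u^j_j=f(j),\qquad D(t)u^j_t=\chi(t-j)W(t,j)D(j)f(j)\quad\text{for }t\ge j .
\]
Then $u^j$ solves~\eqref{NH} on $[j,\infty)$ with the forcing term
\[
\zeta^j(t)=\chi'(t-j)W(t,j)D(j)f(j)-L_0(t)u^j_t .
\]
Apply~\eqref{Dest} first on $[j,j+1]$, where $|D(t)u^j_t|\le Me^\omega K$, and then on $[j+1,\infty)$, where $D(t)u^j_t=0$. This gives a constant~$c$, independent of $j$ and~$f$, such that
\[
\|u^j_t\|\le ce^{-\beta(t-j)},\qquad|\zeta^j(t)|\le ce^{-\beta(t-j)}m(t),\qquad t\ge j .
\]
Put $\tilde p(n)=\sum_{1\le j\le n}u^j_n$ and $\zeta(t)=\sum_{1\le j\le t}\zeta^j(t)$. With $c'=c/(1-e^{-\beta})$, we have $\|\tilde p\|\le c'$ and $|\zeta|\le c'm$. By~\eqref{step},
\[
\tilde p(n+1)=A(n)\tilde p(n)+R_n\zeta+f(n+1).
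\]
Claim~\ref{exchange}, after scaling, yields a continuous $z$ and a function $w$ with $|z|\le c'c_1$, $\|w_t\|\le c'c_1$ and $w_{n+1}=A(n)w_n+R_n(\zeta-z)$. The sequence $p(n)=\tilde p(n)-w_n$ has the required properties with $c_2=c'(1+c_1)$.
\end{proof}

We now assume~(iii) and work towards~(iv).

\begin{Claim}\label{perron}
There is $c_3>0$ such that every $f\in\ell^\infty(\N)$ equals $\Lambda p$ for some $p\in\ell^\infty(\N_0)$ with $\|p\|\le c_3\|f\|$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{perron}]
By~(iii), we can fix $\ell\ge2$ such that
\[
k:=c_2(\kappa(\ell)+2)\le N/4,\qquad\text{where }N=\lfloor\ell/2\rfloor .
\]
Let $\|f\|\le1$, and take $p$ and $z$ from Claim~\ref{jumps}. For $i\in\N_0$, let $s_i=\max\{0,(i-1)N\}$. Any solution of~\eqref{NH} on $[s_i,s_i+\ell]$ is a $c_2$-pseudosolution. Subtracting a solution of~\eqref{LDE} which shadows it, we get a solution $y^i$ of~\eqref{NH} on this interval with $\|y^i_t\|\le c_2(\kappa(\ell)+1)$. The finite sequence $p^i(n)=p(n)-y^i_n$, $s_i\le n\le s_i+2N$, is bounded by~$k$, and by~\eqref{step},
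\[
p^i(n+1)=A(n)p^i(n)+f(n+1),\qquad s_i\le n<s_i+2N .
\]
Interpolate between these sequences by setting
\[
\bar p(n)=p^i(n)+\frac{n-iN}{N}\bigl(p^{i+1}(n)-p^i(n)\bigr),\qquad iN\le n\le(i+1)N .
\]
The definitions agree at the multiples of~$N$, and $\|\bar p\|\le k$. For $iN\le n<(i+1)N$,
\[
(\Lambda\bar p)(n+1)-f(n+1)=\frac1N\bigl(p^{i+1}(n+1)-p^i(n+1)\bigr),
\]
so $\|\Lambda\bar p-f\|\le2k/N\le1/2$.

By homogeneity, for every $f$ there is $\bar p$ with $\|\bar p\|\le k\|f\|$ and $\|f-\Lambda\bar p\|\le\|f\|/2$. Apply this repeatedly to the remainders and sum the resulting series. The claim follows with $c_3=2k$.
\end{proof}

Let $C_1$ be the closed unit ball of~$C$.

\begin{Claim}\label{net}
For each $j\in\N$, there is a finite set $F\subset C_1$ such that
\[
\min_{\psi\in F}\|T(j,0)(\phi-\psi)\|\le3Ke^{-\beta j}\qquad\text{for all }\phi\in C_1 .
\]
\end{Claim}

\begin{proof}[Proof of Claim~\ref{net}]
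For $\phi\in C_1$, let $g_\phi(t)=D(t)T(t,0)\phi$, $0\le t\le j$. By Claim~\ref{local}, $|g_\phi|\le Kc_0^j$ and $|g_\phi'(t)|\le c_0^j\|L(t)\|$ almost everywhere. These functions are thus uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, there is a finite $F\subset C_1$ such that each $g_\phi$ is within uniform distance $Ke^{-\beta j}/\nu$ of some $g_\psi$, $\psi\in F$. Now apply~\eqref{Dest} to the solution with initial value $\phi-\psi$.
\end{proof}

For $s\ge0$, let $\mathcal S(s)$ be the subspace of those $\phi\in C$ for which $T(t,s)\phi$ is bounded in $t\ge s$. By Claim~\ref{local}, it is enough to test boundedness at integer times, and
\begin{equation}\label{inv}
\phi\in\mathcal S(s)\iff T(t,s)\phi\in\mathcal S(t),\qquad t\ge s\ge0 .
\end{equation}
For $j\in\N$ and $\xi\in C$, write $\delta_j\xi$ for the sequence whose $j$th term is $\xi$ and whose other terms vanish. The equation $\Lambda p=\delta_j\xi$ means that
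\begin{equation}\label{green}
p(n)=\begin{cases}
T(n,0)p(0)&\text{for }n<j,\\
T(n,0)p(0)+T(n,j)\xi&\text{for }n\ge j.
\end{cases}
\end{equation}

\begin{Claim}\label{codim}
There is a finite dimensional subspace $\mathcal U$ such that $C$ is the algebraic direct sum of $\mathcal S(0)$ and~$\mathcal U$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{codim}]
Fix $j\in\N$ with $3Kc_3e^{-\beta j}\le1/2$, and take $F$ from Claim~\ref{net}. Let $\phi\in C_1$. By Claims~\ref{perron} and~\ref{net}, there are $\psi\in F$ and $p$ such that
\[
\Lambda p=\delta_jT(j,0)(\phi-\psi),\qquad\|p\|\le1/2 .
\]
Put $\eta=\phi-\psi+p(0)$. Then $\|\eta\|\le3$, and~\eqref{green} gives $T(n,0)\eta=p(n)$ for $n\ge j$. Hence
\begin{equation}\label{eta}
\sup_{n\in\N_0}\|T(n,0)\eta\|\le3c_0^j .
\end{equation}
We have written $\phi=\psi+\eta+\frac12\phi'$ with $\phi'=-2p(0)\in C_1$. Repeating the argument with $\phi'$, and so on, we obtain
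\[
\phi=\sum_{i\ge0}2^{-i}\psi_i+\sum_{i\ge0}2^{-i}\eta_i,
\]
where $\psi_i\in F$ and each $\eta_i$ satisfies~\eqref{eta}. The first sum lies in the finite dimensional space $\operatorname{span}F$. The second lies in $\mathcal S(0)$, because its images under the operators $T(n,0)$ have norm at most $6c_0^j$. Thus $C=\operatorname{span}F+\mathcal S(0)$, and we may take for $\mathcal U$ a complement of $\mathcal S(0)\cap\operatorname{span}F$ in $\operatorname{span}F$.
\end{proof}

\begin{Claim}\label{decay}
There are $c_4,\lambda>0$ such that, for all $j\in\N$ and $\xi\in C$, the equation $\Lambda p=\delta_j\xi$ has a solution with $p(0)\in\mathcal U$ and
\[
\|p(n)\|\le c_4e^{-\lambda|n-j|}\|\xi\|,\qquad n\in\N_0 .
\]
\end{Claim}

\begin{proof}[Proof of Claim~\ref{decay}]
The subspace $\mathcal Y=\{p\in\ell^\infty(\N_0):p(0)\in\mathcal U\}$ is closed. The kernel of $\Lambda$ consists of the sequences $(T(n,0)\phi)_n$ with $\phi\in\mathcal S(0)$. By Claim~\ref{codim}, $\mathcal Y$ is an algebraic complement of this kernel. In view of Claim~\ref{perron}, $\Lambda$ maps $\mathcal Y$ bijectively onto $\ell^\infty(\N)$. The inverse is bounded by the open mapping theorem; let $c$ be its norm.

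Choose $\lambda>0$ with $cc_0(e^\lambda-1)\le1/2$. Given~$j$, put $\pi(n)=e^{\lambda|n-j|}$ and define $\Lambda_j\colon\mathcal Y\to\ell^\infty(\N)$ by
\[
(\Lambda_ju)(n+1)=u(n+1)-\frac{\pi(n+1)}{\pi(n)}A(n)u(n).
\]
Then $\|\Lambda_j-\Lambda|_{\mathcal Y}\|\le c_0(e^\lambda-1)\le1/(2c)$. Hence $\Lambda_j$ is invertible and $\|\Lambda_j^{-1}\|\le2c$. Let $u=\Lambda_j^{-1}(\delta_j\xi)$ and $p(n)=u(n)/\pi(n)$. Since $\pi(j)=1$, we have $\Lambda p=\delta_j\xi$, and the claim holds with $c_4=2c$.
\end{proof}

We are ready to prove the four implications.

\smallskip
(iii)$\Rightarrow$(iv). Put $\mathcal U(s)=T(s,0)\mathcal U$. If $\psi\in\mathcal U$ and $T(s,0)\psi\in\mathcal S(s)$, then $\psi\in\mathcal S(0)\cap\mathcal U=\{0\}$ by~\eqref{inv}. It follows that $\mathcal S(s)\cap\mathcal U(s)=\{0\}$ and that $T(s,0)$ is injective on~$\mathcal U$. Hence $T(t,s)$ maps $\mathcal U(s)$ bijectively onto $\mathcal U(t)$ for $t\ge s$. As in Definition~\ref{ed}, we denote the inverse by $T(s,t)$.

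Fix $s\ge0$ and $\phi\in C$. Let $j=\lfloor s\rfloor+1$, and take $p$ from Claim~\ref{decay} for $\xi=T(j,s)\phi$, noting that $\|\xi\|\le c_0\|\phi\|$. Define
\[
\phi^-=-T(s,0)p(0)\in\mathcal U(s),\qquad\phi^+=\phi-\phi^- .
\]
By~\eqref{green}, $T(n,s)\phi^+=p(n)$ for $n\ge j$, so $\phi^+\in\mathcal S(s)$. Thus $C=\mathcal S(s)\oplus\mathcal U(s)$, and the associated projections are $P(s)\phi=\phi^+$ and $Q(s)\phi=\phi^-$. Since both families of subspaces are invariant, $P(t)T(t,s)=T(t,s)P(s)$ for $t\ge s$.

Let $c_5=c_0^2c_4$. If $0\le t\le s$, then $\lfloor t\rfloor<j$ and $j-\lfloor t\rfloor\ge s-t$, so
\[
\|T(t,s)\phi^-\|=\|T(t,\lfloor t\rfloor)p(\lfloor t\rfloor)\|\le c_5e^{-\lambda(s-t)}\|\phi\| .
\]
In particular, $\|\phi^+\|\le(1+c_5)\|\phi\|$, and therefore $\|T(t,s)\phi^+\|\le c_0(1+c_5)\|\phi\|$ for $s\le t<j$. If $t\ge j$, then $\lfloor t\rfloor-j\ge t-s-2$, so
\[
\|T(t,s)\phi^+\|=\|T(t,\lfloor t\rfloor)p(\lfloor t\rfloor)\|\le c_5e^{2\lambda}e^{-\lambda(t-s)}\|\phi\| .
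\]
This is an exponential dichotomy with $H=c_0(1+c_5)e^{2\lambda}$. For any dichotomy, $\Ker P(0)\cap\mathcal S(0)=\{0\}$, and hence $\dim\Ker P(t)=\dim\Ker P(0)\le\dim\mathcal U<\infty$.

\smallskip
(iv)$\Rightarrow$(i). Let $y$ be a $\delta$-pseudosolution on $[0,\infty)$ with defect~$z$, and put $f(n+1)=R_nz$. By Claim~\ref{local}, $\|f\|\le c_0\delta$. The sequence
\[
p(n)=\sum_{1\le j\le n}T(n,j)P(j)f(j)-\sum_{j>n}T(n,j)Q(j)f(j)
\]
satisfies $\Lambda p=f$ and $\|p\|\le2Hc_0\delta/(1-e^{-\lambda})$. Let $w$ be the solution of~\eqref{NH} with $w_0=p(0)$. By~\eqref{step}, $w_n=p(n)$ for all~$n$, and Claim~\ref{local} gives $\|w_t\|\le c_0(\|p\|+\delta)$ for $t\ge0$. Hence $y-w$ is a solution of~\eqref{LDE} which shadows $y$ within a fixed multiple of~$\delta$.

\smallskip
(i)$\Rightarrow$(ii). Take $\delta=\epsilon/\kappa$.

\smallskip
(ii)$\Rightarrow$(iii). Let $\delta$ correspond to $\epsilon=1$ in Definition~\ref{shadow}. Let $y$ be a $1$-pseudosolution on $[s,s+\ell]$, and extend its defect $z$ continuously to $[0,\infty)$ by constants. Take a solution $\tilde y$ of~\eqref{NH} on $[0,\infty)$ with forcing term $\delta z$, and a solution $\tilde x$ of~\eqref{LDE} which shadows it within distance~$1$. Then $w=(\tilde y-\tilde x)/\delta$ has defect $z$ and $\|w_t\|\le1/\delta$. Since $y-w$ solves~\eqref{LDE} on $[s,s+\ell]$, we conclude that $\kappa(\ell)\le1/\delta$ for all~$\ell$.
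\end{proof}

\end{document}
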